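\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{trm}{Theorem}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{cor}[trm]{Corollary}
\newtheorem{lm}[trm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dv}{\operatorname{div}}

\title{Intersections of strata of differentials and line bundles on their general curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a formula for the dimension of every irreducible component of the intersection of two strata of $k$-differentials in $\cM_{g,n}$. Any excess over the expected dimension $g-3+n$ comes from a cover together with a holomorphic one-form. The same method determines, on the very general curve of any non-hyperelliptic component of a stratum in genus $g\geq 3$, the cohomology of all line bundles that are rational combinations of the zeros and poles. It also shows that such components with at most $g-2$ zeros and poles are determined by their images in $\cM_g$.
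\end{abstract}

\section*{Introduction}

Fix $g\geq 2$, an integer $k\geq 0$ and a non-zero vector of integers $\mu=(m_1,\ldots,m_n)$ with sum $k(2g-2)$. The stratum $\cH^k_g(\mu)\subseteq\cM_{g,n}$ consists of the pointed curves $[C,p_1,\ldots,p_n]$ on which $\sum m_ip_i$ is the divisor of a meromorphic $k$-differential $\varphi$. Here a $0$-differential is a rational function. A connected component $Z$ of a stratum is smooth of dimension $2g-3+n+\iota$, where $\iota=1$ if $k\geq1$ and $\varphi$ is the $k$-th power of a holomorphic one-form, and $\iota=0$ otherwise; see \cite{FP,Sch,BCGGM}.

Gendron \cite{Gen} and Bud \cite{Bud} found the dimension of the image of the forgetful map $\pi_Z\colon Z\to\cM_g$ for $k=1$, and for $k=2$ with at most simple poles. Bud's argument turns on whether $p_1+\cdots+p_n$ moves more than expected. This is one case of a wider question: how often does a curve in a stratum satisfy a second linear equivalence? An unexpected section, a Weierstrass point among the markings and a second differential on the same curve all give points in the intersection of two strata. We determine the dimension of these intersections.

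Suppose that $k\geq1$ and that $(k',\mu')$ is not proportional to $(k,\mu)$. Replacing the second differential $\varphi'$ by the function $f=\varphi'^{\,k}/\varphi^{k'}$ shows that $\cH^k_g(\mu)\cap\cH^{k'}_g(\mu')$ is a union of connected components of
\[\cH^k_g(\mu)\cap\cH^0_g(\nu),\qquad \nu=k\mu'-k'\mu .\]
We work with the latter space, whose expected dimension is $g-3+n$. We assume that every marking is a zero or pole of $\varphi$ or of $f$, since any other marking moves freely.

A \emph{factorization} of $(\varphi,f)$ is a pair $(\rho,\beta)$, where $\rho\colon C\to B$ is a map of degree $d\geq2$ to a smooth curve of genus $h$ and $\beta\neq0$ is a holomorphic one-form on $C$, such that $f$ and $\beta^k/\varphi$ lie in $\C(B)$. Write $\dv\beta=F+\rho^*D$, where $F$ is effective and contains no fibre $\rho^*(t)$. Then
\begin{equation}\label{eqA}
\tfrac1k\dv\varphi=F+\rho^*A,\qquad\text{where } A=D-\tfrac1k\dv_B(\beta^k/\varphi).
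\end{equation}
Let $S\subseteq B$ be the union of the supports of $A$ and $\dv_Bf$, and let $z$ be the number of unmarked points in $\rho^{-1}(S)$. The \emph{excess} of the factorization is
\[\varepsilon(\rho,\beta)=h^0(B,D)-(d-1)(2h-2+|S|)+z .\]

\begin{trm}\label{T1}
Let $g\geq2$ and $k\geq1$. Every irreducible component $Y$ of $\cH^k_g(\mu)\cap\cH^0_g(\nu)$ satisfies
\[\dim Y=g-3+n+\max\{0,\varepsilon(\rho,\beta)\},\]
where $(\rho,\beta)$ runs over the factorizations at a very general point of $Y$. If there is no factorization, the two strata meet transversally at that point.
\end{trm}

For example, if $B=\PP^1$ and $|S|=2$, the holomorphic forms in $\C(B)\beta$ have a basis of monomials $\varphi^{1/k}f^c$, and each of these contributes one to the excess. In Corollary \ref{subcan} we apply the theorem to loci of subcanonical points. We do not address which intersections are non-empty.

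We next consider a single component $Z\subseteq\cH^k_g(\mu)$, where $g\geq3$, $k\geq1$ and all $m_i\neq0$. We assume that $Z$ is not \emph{hyperelliptic}, that is, $Z$ does not consist of hyperelliptic curves with $\dv\varphi$ invariant under the involution. We call $Z$ \emph{exceptional} if its very general point is of one of the following types.
\begin{itemize}
\item Type $0$: $\iota=1$ and $\frac1k\dv\varphi=2Q$ for a divisor $Q$ with $h^0(Q)=2$.
\item Type $q\in\{1,2,3\}$: $\iota=0$ and $\frac qk\dv\varphi=(q+1)Q-P\sim qK_C$, where $P$ and $Q$ are disjoint effective divisors, $\deg Q=g$ and $h^0(Q)=2$.
\end{itemize}
In type $q\geq1$ we let $R$ be the unique effective divisor in $|K_C-Q|$. For all other components we put $R=0$.

Type $0$ consists of even spin components. Type $1$ occurs for one-forms with even zeros and either one double pole or two simple poles; compare \cite{Boi} and the exceptions in \cite[Section 2]{Bud}. Since $\deg P=g-q(g-2)$, the remaining types need $g\leq4$. They are the irregular quadratic components of Chen and M\"oller \cite{CM} and the sporadic cubic components of Apisa and Aygun \cite{AA}.

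Let $\Gamma\subseteq\operatorname{Pic}(C)$ be the group of line bundles having a positive power of the form $\cO_C(\sum a_ip_i)$. It contains $\omega_C$, its roots and all torsion line bundles. Together with Serre duality, the next theorem gives $h^0(L)$ for every $L\in\Gamma$.

\begin{trm}\label{T2}
Let $[C,p_1,\ldots,p_n]$ be a very general point of a non-hyperelliptic component $Z$ as above, and let $L\in\Gamma$ have degree at most $g-1$.
\begin{enumerate}
\item[i)] The classes of $p_1,\ldots,p_n$ are linearly independent in $\operatorname{Pic}(C)$.
\item[ii)] We have $h^0(L)\leq1$, unless $Z$ is of type $0$ and $L\cong\cO_C(Q)$.
\item[iii)] We have $h^0(L)\neq0$ if and only if one of the following holds:
\begin{enumerate}
\item[a)] $L\cong\cO_C(a_0R+\sum a_ip_i)$ with $a_0,\ldots,a_n\geq0$;
\item[b)] $\deg L=g-1$ and $\omega_C\otimes L^{-1}$ is as in a);
\item[c)] $L$ is an odd theta characteristic.
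\end{enumerate}
\end{enumerate}
\end{trm}

Applied to $p_1+\cdots+p_n$, the theorem gives the dimension of $\pi_Z(Z)$. Applied to the multiples of $p_i$, it gives the Weierstrass gaps at $p_i$; see Corollary \ref{gaps}. Bullock \cite{Bul} found these gaps for $\cH^1_g(2g-2)$, and Chen \cite{Che} studied which zeros of one-forms are Weierstrass points. We also show that the cycles $\pi_Z(Z)$ remember the strata they come from.

\begin{trm}\label{T3}
Let $Z\subseteq\cH^k_g(\mu)$ and $Z'\subseteq\cH^{k'}_g(\mu')$ be non-hyperelliptic components as above, each with at most $g-2$ markings. If their images in $\cM_g$ have the same closure, then $\mu/k=\mu'/k'$ and $Z=Z'$ after reordering the markings. Moreover, $\pi_Z$ is generically injective up to reordering the markings, unless $Z$ is the even component of $\cH^1_g(4,2,\ldots,2)$.
\end{trm}

Products of double ramification cycles, which are the virtual counterparts of our intersections, are studied in \cite{HPS,HS,MR}. The intersection of two strata of functions parametrizes curves in a two-dimensional torus, and its dimension theory is that of Severi varieties, due to Zariski \cite{Zar} and to Arbarello and Cornalba \cite{AC}. From them we take the idea of bounding a family of curves on a surface by reading its tangent vectors as one-forms.

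As in \cite{Bud}, we start from the tangent space of a stratum described in \cite{BCGGM}, but we use no degeneration. The new step is Proposition \ref{key}: a relation between the conormal spaces of two strata defines a curve on a surface whose deformations are \emph{holomorphic} one-forms, however many markings there are. The exceptional components then come out of a Riemann--Roch count. The only classification of components that enters a proof is that of Kontsevich and Zorich \cite{KZ} for the signature $(4,2,\ldots,2)$, at the end of Theorem \ref{T3}.

\section{General approach}

We work over $\C$, passing to a level cover of $\cM_{g,n}$ when a universal curve is needed. A point of an irreducible variety $T$ defined over $\overline\Q$ is \emph{very general} if it lies on no proper subvariety defined over $\overline\Q$.

We will use the following fact without further comment. Any finite collection of functions, forms and covers on the curve over a very general point extends to an analytic neighbourhood of that point in $T$. The extension can be chosen so that finitely many given multiplicities, coincidences of points and dimensions of spaces of sections remain constant. Indeed, the collection is a very general point of a $\overline\Q$-variety $T'$ dominating $T$. The map $T'\to T$ is smooth at that point, so it has a local section.

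Let $\Sigma=p_1+\cdots+p_n$, which we also regard as a set. For $\beta\in H^0(\omega_C)$ put
\[w_\beta=\beta^k/\varphi,\qquad \nabla\beta=\tfrac1k\,\beta\cdot d\log w_\beta,\qquad \theta=d\log f .\]
If $\beta=c\,d\zeta$ and $\varphi=a\,d\zeta^k$ in a local coordinate, then $\nabla\beta=(c'-\frac{a'}{ka}c)\,d\zeta^2$. Thus $\nabla\colon H^0(\omega_C)\to H^0(\omega_C^2(\Sigma))$ is linear, with kernel of dimension $\iota$. When $m_i\neq0$, the differential $\nabla\beta$ is regular at $p_i$ if and only if $\beta(p_i)=0$.

A stratum is the zero scheme of a section $\sigma$ of the universal Jacobian, so it is locally defined by $g$ equations. We recall the derivative of these equations; see \cite{BCGGM} and \cite[Section 1]{Bud}.

\begin{lm}\label{tangent}
At a point of a stratum, the transpose of
\[d\sigma\colon H^1(T_C(-\Sigma))\to H^1(\cO_C)\]
is a non-zero multiple of $\beta\mapsto\nabla\beta$ for $\cH^k_g(\mu)$ with $k\geq1$, and of $\alpha\mapsto\theta\alpha$ for $\cH^0_g(\nu)$.
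\end{lm}
\begin{proof}
Represent a first order deformation by vector fields $v=b\,\partial_\zeta$ on punctured discs. The obstruction to extending $\varphi$ together with its divisor is the class of $\mathcal L_v\varphi/\varphi=ba'/a+kb'$. Its product with $\beta$ is $-k\,v\cdot\nabla\beta+k\,d(bc)$, and the exact term has no residue. For a function, the obstruction is $v\cdot\theta$.
\end{proof}

It follows that every component of $\cH^k_g(\mu)\cap\cH^0_g(\nu)$ has dimension at least $g-3+n$, and that the tangent space of the intersection has dimension
\begin{equation}\label{eqV}
g-3+n+\dim V_f,\qquad V_f=\{\beta\in H^0(\omega_C)\mid\nabla\beta\in\theta\cdot H^0(\omega_C)\}.
\end{equation}
If all $m_i$ are non-zero, the cotangent vectors of $\cM_g$ that annihilate the tangent space of $Z$ form the space $\nabla H^0(\omega_C(-\Sigma))$. By generic smoothness we recover Bud's formula: at a very general point of $Z$,
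\begin{equation}\label{eqim}
\dim\pi_Z(Z)=3g-3+\iota-h^0(K_C-\Sigma)=\dim Z+1-h^0(\Sigma).
\end{equation}

We also need the standard deformation theory of covers. We view sections of $\omega_C\otimes\rho^*\omega_B(S)$ as meromorphic quadratic differentials on $C$.

\begin{lm}\label{hurwitz}
Let $\rho\colon C\to B$ be a map of degree $d$ between curves of arbitrary genera $g$ and $h$. Let $S\subseteq B$ and $\Sigma'\supseteq\rho^{-1}(S)$ be finite. The deformations of $(C,\Sigma',\rho)$ preserving the multiplicities over $S$ are smooth over the deformations of $(B,S)$, of relative dimension
\[2g-2+|\Sigma'|-d(2h-2+|S|).\]
The annihilator in $H^0(\omega_C^2(\Sigma'))$ of the deformations with $(B,S)$ fixed is $H^0(\omega_C\otimes\rho^*\omega_B(S))$.
\end{lm}
\begin{proof}
These deformations are governed by the cokernel $N$ of $T_C(-\Sigma')\to\rho^*(T_B(-S))$. This is a torsion sheaf of the stated length, so $H^1(N)=0$. For the last claim, dualize the exact sequence
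\[H^0(N)\to H^1(T_C(-\Sigma'))\to H^1(\rho^*(T_B(-S)))\to0 .\qedhere\]
\end{proof}

All three theorems rest on the following bound.

\begin{prop}\label{key}
Fix a curve $B$ and a finite set $S\subseteq B$. Let a reduced analytic space $\Delta$ parametrize curves $C$ of genus $g$ with a non-zero $k$-differential $\varphi$, a non-constant map $\rho\colon C\to B$ and a non-zero form $\gamma\in H^0(\omega_C)$. Put $w=\gamma^k/\varphi$ and assume that:
\begin{enumerate}
\item[i)] the divisors $\dv\varphi$ and $\rho^*(t)$, for $t\in S$, are combinations with constant coefficients of one collection of disjoint sections;
\item[ii)] $\nabla\gamma\in H^0(\omega_C\otimes\rho^*\omega_B(S))$ for every member;
\item[iii)] each isomorphism class of $(C,\rho,w,\dv\varphi)$ occurs at most countably often.
\end{enumerate}
If $\C(C)=\C(B)(w)$ for the member over $y\in\Delta$, then $\dim_y\Delta\leq g$.
\end{prop}
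\begin{proof}
The function $w$ generates $\C(C)$ over $\C(B)$ exactly when it separates the points of a general fibre of $\rho$, which is an open condition. Moving to a nearby point, we may assume that $\Delta$ is a connected manifold, that $w$ generates for every member, and that $\gamma$ has constant order along each section in i).

For a tangent vector $\xi$ of $\Delta$, let $\dot w$ be the derivative of $w$ along $\xi$ with the value of $\rho$ held fixed. This is a meromorphic function on $C$. We claim that the one-form
\[\Phi(\xi)=\frac{\dot w}{kw}\,\gamma\]
is holomorphic. Near a point $p\in C$, choose a relative coordinate $\zeta$ such that the section through $p$, if there is one, is $\zeta=0$. Write $\gamma=c\,d\zeta$ and $\varphi=a\,d\zeta^k$. Let $\tau$ be the pullback of a local coordinate centred at $\rho(p)$ if $\rho(p)\notin S$, and the logarithm of this pullback if $\rho(p)\in S$. If $\partial_\xi$ denotes the derivative with $\zeta$ held fixed, then $\dot w=\partial_\xi w-(\partial_\xi\tau)\,dw/d\tau$. Hence
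\[\Phi(\xi)=\Big(\partial_\xi c-\frac{\partial_\xi a}{ka}\,c\Big)d\zeta-(\partial_\xi\tau)\,\frac{\nabla\gamma}{d\tau}.\]
The functions $\partial_\xi a/a$ and $\partial_\xi\tau$ are holomorphic by i). The form $\nabla\gamma/d\tau$ is holomorphic by ii), because $d\tau$ generates $\rho^*\omega_B(S)$. This proves the claim.

Shrink $\Delta$ so that the maps $\Phi\colon T_y\Delta\to H^0(\omega_C)$ have constant rank $r$. A branch of $\rho^{-1}$ over a small disc in $B$ turns $w$ into a holomorphic function $w(y,\tau)$, and $\ker\Phi$ is the kernel of the derivative of $y\mapsto w(y,\cdot)$. A connected level set $\Lambda$ of this map is therefore a submanifold of codimension $r$. Since $w$ generates $\C(C)$, the germ $w(y,\cdot)$ determines $(C,\rho,w)$. So this triple is constant along $\Lambda$.

Some zeros and poles of $\varphi$ may still move on $C$ along $\Lambda$. Let $G$ be the part of $\frac1k\dv\varphi$ supported on these points. At a general point of $\Lambda$ they avoid the ramification of $\rho$ and the zeros and poles of $w$. From
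\[k\dv\gamma=\dv w+\dv\varphi\]
we see that $G$ is an integral divisor with $0\leq G\leq\dv\gamma$, and that $\dv\gamma-G$ is constant along $\Lambda$. Thus $G$ moves in a fixed linear system and determines $\dv\varphi$. By iii), we get $\dim\Lambda\leq h^0(G)-1$.

Near the support of $G$, the function $w$ is a unit on the total space over $\Delta$ and $\rho$ is unramified. So $\dot w/w$ is regular there, and every $\Phi(\xi)$ vanishes on $G$. Hence $r\leq h^0(K_C-G)$, and Clifford's theorem gives
\[\dim\Delta=r+\dim\Lambda\leq h^0(K_C-G)+h^0(G)-1\leq g.\qedhere\]
\end{proof}

Given a map $\rho\colon C\to B$ and a holomorphic form $\beta\neq0$ with $w_\beta\in\C(B)$, define $F$, $D$ and $A$ as in the introduction, and put
\[E=H^0(\omega_C)\cap\C(B)\beta,\qquad e=\dim E .\]
As $F$ contains no fibre, $E=H^0(B,D)\cdot\beta$. The divisors $F$ and $A$ and the class of $D$ do not depend on the choice of $\beta$ in $E$, and $kD\sim kA$.

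Any non-zero subspace $U\subseteq H^0(\omega_C)$ with $w_\gamma\in\C(B)$ for all $\gamma\in U$ is contained in one such space $E$. Indeed, fix $0\neq\beta\in U$. For $\gamma\in U$ we have $(t+\gamma/\beta)^k\in\C(B)$ for all $t\in\C$, and the coefficient of $t^{k-1}$ gives $\gamma/\beta\in\C(B)$.

\begin{cor}\label{factor}
Let $T\subseteq\cH^k_g(\mu)$ be an irreducible subvariety defined over $\overline\Q$, of dimension at least $g-1$. Let $f$ be a non-constant function on its very general curve, such that every marking is a zero or pole of $\varphi$ or of $f$. If $V_f\neq0$, then $(\varphi,f)$ has a factorization such that $V_f\subseteq E$ and $\C(B)$ is a maximal proper subfield of $\C(C)$.
\end{cor}
\begin{proof}
Extend $\varphi$, $f$ and $V_f$ over a neighbourhood in $T$. Let $\Delta$ parametrize a point of this neighbourhood, a non-zero scalar multiple of $f$ and a non-zero $\gamma\in V_f$. Proposition \ref{key} applies to the multiple of $f$, viewed as a map to $\PP^1$ with $S=\{0,\infty\}$. Since $\dim\Delta\geq g+1$, no $w_\gamma$ generates $\C(C)$ over $\C(f)$.

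There are finitely many maximal proper subfields of $\C(C)$ containing $\C(f)$. For each of them, the forms $\gamma\in V_f$ with $w_\gamma$ in that field form a Zariski closed set. One of these sets must be all of $V_f$, and the preceding observation finishes the proof.
\end{proof}

\section{Intersections of two strata}

In this section $[C,p_1,\ldots,p_n]$ is a very general point of a component $Y$ as in Theorem \ref{T1}. Since $n\geq2$, we have $\dim Y\geq g-1$, so Corollary \ref{factor} applies. Let $\widetilde Y\to Y$ be the $\C^*$-bundle of choices of $f$. For a factorization we write
\[\delta=(d-1)(2h-2+|S|)-z,\qquad\text{so that }\varepsilon(\rho,\beta)=e-\delta .\]

\begin{lm}\label{delta}
Let $u$ be the number of points of $S$ with no marking above them. Then
\[\delta\geq2h(d-1)+(d-1-\lfloor d/2\rfloor)\,u .\]
In particular $\delta\geq2h$, and $\delta\geq2h+u$ if $d\geq3$.
\end{lm}
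\begin{proof}
Let $z_t$ be the number of unmarked points over $t\in S$. Then
\[\delta=(d-1)(2h-2)+\sum_{t\in S}(d-1-z_t).\]
We have $z_t=0$ at the zeros and poles of $f$ on $B$, of which there are at least two. We have $z_t\leq d-1$ whenever a marking lies over $t$.

Suppose that no marking lies over $t$. Then the coefficient $A_t$ is non-zero, and by (\ref{eqA}) the part of $F$ over $t$ is $-A_t\rho^*(t)$. As $F$ is effective and contains no fibre, $0<-A_t<1$. As $F$ is integral, every point over $t$ is ramified. So $z_t\leq\lfloor d/2\rfloor$.
\end{proof}

Given a factorization, let $\cD$ be the local deformation space of $(C,\Sigma,\rho,B,S,f)$ in which the multiplicities of $f\colon B\to\PP^1$ over $0$ and $\infty$, and those of $\rho$ over $S$, are preserved. Markings that lie over $S$ are required to stay over $S$. We apply Lemma \ref{hurwitz} to $f\colon B\to\PP^1$, and then to $\rho$ with $\Sigma'=\Sigma\cup\rho^{-1}(S)$. This shows that $\cD$ is smooth of dimension
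\begin{equation}\label{eqD}
(2h-2+|S|)+(2g-2+n+z)-d(2h-2+|S|)=2g-2+n-\delta .
\end{equation}
The space $\cD$ maps to $\cH^0_g(\nu)$. We will count the conditions that $\cH^k_g(\mu)$ imposes on it.

\begin{prop}\label{lower}
Every factorization satisfies $\dim Y\geq g-3+n+\varepsilon(\rho,\beta)$.
\end{prop}
\begin{proof}
We may assume that $e>\delta$. Then $e>2h$, so $M=\cO_B(D)$ is non-special. The divisors $F$ and $A$ are supported on $\Sigma\cup\rho^{-1}(S)$ and on $S$, so they extend over $\cD$. The line bundle $M$ extends as a $k$-th root of $\cO_B(kA)$. By (\ref{eqA}), a point of $\cD$ maps to $\cH^k_g(\mu)$ as soon as the line bundle
\[\omega_C(-F)\otimes\rho^*M^{-1},\]
which has degree zero, has a non-zero section.

The trace gives a splitting $\rho_*\omega_C=\omega_B\oplus\cE$ over $\cD$. Choose a relative effective divisor $H$ on $B$ of large degree, disjoint from $\rho(F)$. The traceless sections of the line bundle above form the kernel of
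\[H^0(\cE\otimes M^{-1}(H))\longrightarrow H^0(\cE\otimes M^{-1}(H)|_H)\oplus H^0((\omega_C\otimes\rho^*M^{-1})|_F).\]
This is a morphism of vector bundles on $\cD$. The rank of its target minus the rank of its source is
\[\deg F-\chi(\omega_C\otimes\rho^*M^{-1})+\chi(\omega_B\otimes M^{-1})=g-1-e .\]
At the base point, $\beta$ gives a section, which is traceless because $H^0(\omega_B\otimes M^{-1})=0$. So the locus where the morphism is not injective contains the base point, and has codimension at most $g-e$ there. By (\ref{eqD}), its dimension is at least $g-2+n+e-\delta$.

Our point lies on no component of the intersection other than $Y$, so this locus maps to $\widetilde Y$. The map has discrete fibres: a function $f$ factors through only finitely many covers $\rho$, and every point of $S$ is either a branch point of $\rho$ or the image of a marking. Therefore $\dim Y+1\geq g-2+n+e-\delta$.
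\end{proof}

The opposite inequality needs a second application of Proposition \ref{key}, this time over $B$.

\begin{prop}\label{upper}
If $\dim Y>g-3+n$, then some factorization satisfies $\dim Y\leq g-3+n+\varepsilon(\rho,\beta)$.
\end{prop}
\begin{proof}
By (\ref{eqV}) we have $V_f\neq0$. Corollary \ref{factor} gives a factorization $(\rho,\beta)$ with $\C(B)$ maximal. Keeping $\rho$, we choose $\beta$ so that $e$ is as large as possible. If $d\geq3$, let $S_0=S$. If $d=2$, let $S_0$ consist of the points of $S$ with a marking above them. In both cases $S_0$ contains the zeros and poles of $f$, and Lemma \ref{delta} gives
\begin{equation}\label{eqS}
n+\delta\geq2h+|S_0| .
\end{equation}
Define
\[U=\{\gamma\in H^0(\omega_C)\mid\nabla\gamma\in H^0(\omega_C\otimes\rho^*\omega_B(S_0))\}.\]

Every deformation of $(C,\Sigma,\rho)$ over the fixed pair $(B,S_0)$, in the sense of Lemma \ref{hurwitz}, gives a deformation in $\cD$. This is clear if $S_0=S$. If $d=2$, the points of $S\setminus S_0$ are branch points, and we let them follow the branch points of the deformed cover. By Lemma \ref{hurwitz}, any $\gamma$ such that $\nabla\gamma$ annihilates the tangent space of $\cD$ therefore lies in $U$.

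By Lemma \ref{tangent}, the equations of $\cH^k_g(\mu)$ thus have rank at least $g-\dim U$ on $\cD$. The factorization extends over a neighbourhood in $\widetilde Y$, which then maps with discrete fibres to the zero locus of these equations. From (\ref{eqD}) we obtain
\begin{equation}\label{eqU}
\dim Y\leq g-3+n+\dim U-\delta .
\end{equation}
In particular, $\dim U\geq\delta+1$. It remains to prove that $\dim U\leq e$.

The triple $(B,S_0,f)$ has a deformation space of dimension $2h-2+|S_0|$. Let $\Delta$ parametrize the nearby points of $\widetilde Y$ at which this triple is undeformed, together with a non-zero form $\gamma$ in the corresponding space $U$. This family satisfies the hypotheses of Proposition \ref{key} for $(B,S_0)$. For iii), note that $\rho$ determines $f$, and that $f$ and $\dv\varphi$ determine the set of markings. At every point above our base point, (\ref{eqS}) gives
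\begin{align*}
\dim\Delta&\geq(\dim Y+1)-(2h-2+|S_0|)+\dim U\\
&\geq(g-1+n)-(2h-2+|S_0|)+(\delta+1)\ \geq\ g+2 .
\end{align*}
Hence no $w_\gamma$ with $\gamma\in U$ generates $\C(C)$ over $\C(B)$. Since $\C(B)$ is maximal, all these functions lie in $\C(B)$. So $U$ is contained in the space $E$ of some factorization $(\rho,\gamma)$, and $\dim U\leq e$ by the choice of $\beta$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}:} We always have $\dim Y\geq g-3+n$, so the formula follows from Propositions \ref{lower} and \ref{upper}. If there is no factorization, then $V_f=0$ by Corollary \ref{factor}, and the $2g$ equations of the two strata have independent differentials. \hfill$\square$

\medskip
As an illustration, recall that a point $p$ is \emph{subcanonical} if $(2g-2)p\sim K_C$.

\begin{cor}\label{subcan}
\leavevmode
\begin{enumerate}
\item[i)] Let $\ell$ be a prime. Every component of the locus in $\cM_{g,1}$ of subcanonical points with first non-gap $\ell$ has dimension $g-2+\ell+\lfloor(2g-2)/\ell\rfloor$.
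\item[ii)] Every component of the locus in $\cM_{g,2}$ of pairs of subcanonical points has dimension $g+(2g-2)/d-(2d-1)h$, for some $d\geq2$ and $h\geq0$ such that its general curve is a degree $d$ cover of a curve of genus $h$, totally ramified at both points.
\end{enumerate}
\end{cor}
\begin{proof}
Take $k=1$ and $\dv\varphi=(2g-2)p_1$. In i), let $f$ have polar divisor $\ell p_1$ and $\ell$ simple zeros, which we mark. Then $n=\ell+1$, and the dimension of the locus goes up by one. In ii), let $\dv f=(2g-2)(p_2-p_1)$.

In any factorization we have $\varphi\in E$, so we may take $\beta=\varphi$. As $\rho$ is totally ramified at $p_1$, we get $A=D=\lfloor(2g-2)/d\rfloor\rho(p_1)$. Thus $S$ is the support of $\dv_Bf$, and $z=0$.

In i) the only possibility is $\rho=f$, whose excess is $\lfloor(2g-2)/\ell\rfloor+1$. In ii) the choice $\rho=f$ has positive excess, so $D$ is non-special for a factorization of maximal excess. That excess is $(2g-2)/d+1-h-2h(d-1)$.
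\end{proof}

\section{The general curve of a stratum}

From now on $[C,p_1,\ldots,p_n]$ is a very general point of a non-hyperelliptic component $Z$ as in Theorem \ref{T2}. For a non-constant function $f$ on $C$, let $X_f$ be the reduced divisor of its zeros and poles outside $\Sigma$, and put
\[W_f=H^0(\omega_C(-X_f)).\]
We will describe all $f$ with $W_f\neq0$. These include all functions with fewer than $g$ zeros and poles outside $\Sigma$.

\begin{prop}\label{VW}
The map $\beta\mapsto\nabla\beta/\theta$ sends $V_f$ onto $W_f$, so that $\dim V_f=\dim W_f+\iota$. If $W_f\neq0$, then $(\varphi,f)$ has a factorization with $\C(B)$ maximal and $V_f+W_f\subseteq E$.
\end{prop}
\begin{proof}
If $\nabla\beta=\theta\alpha$, then $\alpha$ vanishes on $X_f$, because $\theta$ has poles there and $\nabla\beta$ does not.

For surjectivity, extend $f$ over a neighbourhood in $Z$. Marking the points of $X_f$ lifts this neighbourhood to a stratum of functions. By Lemma \ref{tangent}, $\theta\alpha$ annihilates the lifted tangent vectors for every $\alpha\in H^0(\omega_C)$. If $\alpha\in W_f$, then $\theta\alpha$ lies in $H^0(\omega_C^2(\Sigma))$, so it is a cotangent vector of $\cM_{g,n}$ annihilating the tangent space of $Z$. Since the stratum is smooth, $\theta\alpha=\nabla\beta$ for some $\beta$.

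Corollary \ref{factor} with $T=Z$ gives a factorization with $V_f\subseteq E$. For $0\neq\beta\in V_f$ we have $\nabla\beta/\theta=\beta\cdot d\log w_\beta/(k\,d\log f)\in\C(B)\beta$. Hence $W_f\subseteq E$ as well.
\end{proof}

The space $E$ can only be large for exceptional components. We prove the following statement in Subsection \ref{sub}.

\begin{prop}\label{pencil}
Let $\C(B)$ be a maximal proper subfield of $\C(C)$, and let $\beta\neq0$ be a holomorphic form with $w_\beta\in\C(B)$ and $e\geq2+\iota$. Then $Z$ is exceptional, and $\C(B)=\C(x)$ for a function $x$ with $x^*(\infty)=Q$. Moreover:
\begin{enumerate}
\item[i)] in type $0$, we have $e=3<g$ and $F=0$;
\item[ii)] in type $q\geq1$, we have $e=2$ and $x^*(0)=qR+P$, and $F=R$ is reduced and disjoint from $\Sigma$.
\end{enumerate}
Call a fibre $x^*(t)$ \emph{ordinary} if $t\neq\infty$ in i), or if $t\neq0,\infty$ in ii). An ordinary fibre is disjoint from $\Sigma$, has at least $\deg x-1$ distinct points, and contains an unramified point.
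\end{prop}

\begin{cor}\label{dich}
If $W_f\neq0$, then one of the following holds:
\begin{enumerate}
\item[1)] $W_f$ is spanned by a form $\alpha$ with $\dv\alpha=\frac1k\dv\varphi+c\dv f$ for some non-zero $c\in\Q$;
\item[2)] $Z$ is exceptional, $f\in\C(x)$ and $W_f\subseteq E$, with $x$ and $E$ as in Proposition \ref{pencil}.
\end{enumerate}
\end{cor}
\begin{proof}
Take the factorization of Proposition \ref{VW}. If $e\geq2+\iota$, we are in case 2). Otherwise $V_f=E$ has dimension $1+\iota$, and $W_f$ is spanned by one form $\alpha$. It suffices to show that $\nabla\alpha=c\,\theta\alpha$ with $c\neq0$, since comparing residues in $\frac1kd\log w_\alpha=c\,\theta$ then gives 1).

For $\iota=0$ this is Proposition \ref{VW}. For $\iota=1$, write $\varphi=\eta^k$ and take a basis $\eta$, $v\eta$ of $E$. After scaling $\alpha=(cv+b)\eta$, we have $\eta\,dv=\nabla(v\eta)=\theta\alpha$. So $\theta=dv/(cv+b)$, and $c\neq0$ because $\theta$ has only simple poles. Hence $\nabla\alpha=c\,\eta\,dv=c\,\theta\alpha$.
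\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}:} A relation among the $p_i$ would give a non-constant $f$ with $X_f=0$, so that $\dim W_f=g$. Both cases of Corollary \ref{dich} have $\dim W_f<g$. This proves i).

The conditions in iii) are sufficient by Riemann--Roch. Conversely, let $G\in|L|$. If $G$ is supported on $\Sigma$, then a) holds. Otherwise there are an integer $N>0$ and a non-constant $f$ such that $\dv f-NG$ is supported on $\Sigma$. We have $X_f\leq G$, so $W_f\neq0$ and Corollary \ref{dich} applies.

In case 1), the divisor $X_f$ imposes $g-1$ conditions on $\omega_C$. So $G=X_f$ has degree $g-1$, is disjoint from $\Sigma$, and has $h^0(G)=1$. We have $\dv\alpha=cN\cdot G+G'$ with $G'$ supported on $\Sigma$. Thus $cN$ is a positive integer and $G'\geq0$. If $cN=1$, then b) holds. Otherwise $\dv\alpha=2G$, and c) holds.

In case 2), the divisor $G$ agrees outside $\Sigma$ with a rational combination of fibres of $x$. Suppose that it meets an ordinary fibre $x^*(t)$. The coefficient of this fibre is an integer, since the fibre has an unramified point, and so $G\geq x^*(t)$. Comparing degrees, $Z$ is of type $0$ and $G=x^*(t)\sim Q$. If $G$ meets no ordinary fibre, then $Z$ is of type $q\geq1$ and the part of $G$ outside $\Sigma$ is a multiple of $R$. Either way a) holds, which proves iii).

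Finally, if $h^0(L)\geq2$, choose $G\in|L|$ through a point outside $\Sigma$ and $R$. The only possibility left by the discussion above is that $Z$ is of type $0$ and $G\sim Q$. This proves ii). \hfill$\square$

\begin{cor}\label{gaps}
Let $Z$ be as in Theorem \ref{T2}.
\begin{enumerate}
\item[i)] If $Z$ is of type $0$ and $n=1$, the gaps at $p_1$ are $1,\ldots,g-2,g,2g-1$. In all other cases the gaps at $p_i$ are $1,\ldots,g-1,j$, where $j=\max\{g,m_i/k+1\}$ if $\iota=1$, where $j=g+1$ if $Z$ is of type $q\geq1$ with $Q=gp_i$, and where $j=g$ otherwise.
\item[ii)] The image $\pi_Z(Z)$ has dimension $\min\{\dim Z,3g-3\}$, unless $Z$ is exceptional with $Q=\Sigma$, in which case it is a divisor. The signatures of these exceptions are $(2,\ldots,2)$, $(3,3,3,3)$ and $(4,4,4)$, for differentials of order $1$, $2$ and $3$ respectively.
\end{enumerate}
\end{cor}
\begin{proof}
Let $G$ be an effective divisor supported on $\Sigma$. If $\deg G\leq g-1$, then $h^0(G)=1$ unless $Z$ is of type $0$ and $G=Q$. If $\deg G\geq g$, then $h^0(K_C-G)\leq1$. By parts i) and iii) of Theorem \ref{T2}, equality holds exactly when $\iota=1$ and $G\leq\frac1k\dv\varphi$, or when $Z$ is of type $q\geq1$ and $G=Q$. Apply this to the multiples of $p_i$ for i), and to $G=\Sigma$ together with (\ref{eqim}) for ii).
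\end{proof}

\noindent\textbf{Proof of Theorem \ref{T3}:} Both forgetful maps are generically finite by Corollary \ref{gaps}. So all points of $Z$ and $Z'$ over a very general curve $C$ of the common image are very general. Take one point of each, with differentials $\varphi$ and $\varphi'$. If $\frac1k\dv\varphi=\frac1{k'}\dv\varphi'$, the two points agree up to reordering, and hence so do $Z$ and $Z'$.

Otherwise $f=\varphi'^{\,k}/\varphi^{k'}$ is non-constant. The divisor $X_f$ is contained in the set $\Sigma'$ of zeros and poles of $\varphi'$, which has at most $g-2$ points. So $\dim W_f\geq2$, and we are in case 2) of Corollary \ref{dich}.

Suppose that $Z$ is of type $0$. Then $X_f$ is a non-empty union of ordinary fibres, and vanishing on two of them would impose two conditions on the three-dimensional space $E$. So $X_f$ is the support of a single fibre $x^*(t)$. It has at least $g-2$ points, hence it equals $\Sigma'$. It follows that $\frac1{k'}\dv\varphi'=2x^*(t)$. This is a canonical divisor of signature $(4,2,\ldots,2)$ and even parity.

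Suppose that $Z$ is of type $q\geq1$. Then $W_f=E$, so $f$ is a constant times a power of $x$, and $X_f=R=\Sigma'$. For some $c\in\Q$ we get
\[\tfrac1{k'}\dv\varphi'=\tfrac1q\big((q+1)Q-P\big)+c\,(qR+P-Q).\]
This divisor is supported on $R$, so $c=(q+1)/q$ and $P=0$. It is then the canonical divisor $(q+1)R\sim R+Q$.

In both cases $\varphi'$ is a power of a holomorphic one-form. By symmetry the same is true of $\varphi$, so both components are of type $0$. Applying the type $0$ case in both directions shows that $Z$ and $Z'$ are even components of $\cH^1_g(4,2,\ldots,2)$, and there is only one such component by \cite{KZ}. This proves the first statement. Taking $Z'=Z$ in the same argument proves the second. \hfill$\square$

\subsection{Exceptional components}\label{sub}

It remains to prove Proposition \ref{pencil}. Besides (\ref{eqA}) and (\ref{eqim}), we only use Proposition \ref{VW}, applied to well-chosen functions. Let $\rho\colon C\to B$ be the given cover and $d$ its degree. Since $e\geq2$, we have $\deg A=\deg D>0$.

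\medskip
\noindent\textbf{Step 1: $B$ is rational.} Suppose that $h\geq1$. By Riemann--Hurwitz, covers of curves of genus $h$ depend on at most $2g-2-(2d-3)(h-1)\leq2g-2$ parameters. By (\ref{eqim}) we get $h^0(K_C-\Sigma)\geq g-1+\iota$. So $\iota=0$ and $\dim\pi_Z(Z)=2g-2$, and either $n=1$ or $\Sigma$ is a conjugate pair on a hyperelliptic curve.

In the second case the fibres of $\pi_Z$ are curves. The point $p_1$ moves along such a fibre while the class of $(m_1-m_2)p_1$ stays constant. So $m_1=m_2$ and $Z$ is hyperelliptic, contrary to our assumption.

If $n=1$, the parameter count forces $h=1$, with $2g-2$ simple branch points $t_j$ in very general position on $B$. Some coefficient of $A$ is positive, and by (\ref{eqA}) all points of the corresponding fibre are zeros of $\varphi$. Hence $\rho$ is totally ramified at $p_1$, and we may assume that $\rho(p_1)=t_1$. The ramification divisor of $\rho$ is canonical, so pushing forward $kK_C\sim k(2g-2)p_1$ gives $k\sum_j(t_j-t_1)\sim0$. This contradicts the generality of the $t_j$.

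\medskip
Thus $B=\PP^1$ and $\deg A=e-1$, which gives
\begin{equation}\label{eqdeg}
2g-2=\deg F+d(e-1).
\end{equation}
We also have the following property:
\begin{equation}\label{star}
\text{if }\C(f)=\C(B)\text{ and }W_f\cap E\neq0,\text{ then }V_f+W_f\subseteq E .
\end{equation}
Indeed, the factorization provided by Proposition \ref{VW} has field $\C(B)$ by maximality. Its space of forms meets $E$, so it equals $E$.

\medskip
\noindent\textbf{Step 2: $A$ is supported on exactly $2-\iota$ points.} If $A$ is supported on one point, then it is an effective divisor in $|D|$. By (\ref{eqA}), $\frac1k\dv\varphi$ is then the divisor of a form in $E$, so $\iota=1$.

Otherwise, choose a coordinate $x$ on $B$ such that $0$ and $\infty$ lie in the support of $A$. By (\ref{eqA}), the unmarked points over $0$ and $\infty$ lie in $F$. Hence $X_x\leq F$ and $E\subseteq W_x$. By (\ref{star}) we get $W_x=E\supseteq V_x$, while $\dim V_x=e+\iota$. So $\iota=0$ and $V_x=E$.

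Suppose that the support of $A$ contains a third point $t$. Choose $\beta\in E$ whose divisor $D$ avoids $t$. Then $w_\beta$ has a zero or pole at $t$, so $d\log w_\beta/d\log x$ has a pole at $t$. Thus $\nabla\beta/d\log x\notin E$, which contradicts $V_x=W_x=E$.

\medskip
\noindent\textbf{Step 3: the case $\iota=1$.} Choose $x$ with $A=(e-1)\infty$, and put $Q=x^*(\infty)$. All points of $Q$ are marked. For general $t$, the function $f=x-t$ has $X_f=x^*(t)$. By (\ref{star}), the space $W_f$ is a hyperplane in $E$. Riemann--Roch gives $2\leq h^0(Q)=d-g+e$, and then (\ref{eqdeg}) yields
\[2g-2\geq(g-e+2)(e-1)=2g-2+(e-3)(g-e).\]
Since $3\leq e\leq g$, equality holds. So $F=0$, $d=g-e+2$, and $e$ is $3$ or $g$. If $e=g$, then $d=2$ and $\dv\varphi$ is a pullback, so $Z$ is hyperelliptic. Hence $e=3<g$, $\frac1k\dv\varphi=2Q$ and $h^0(Q)=2$. This is type $0$.

\medskip
\noindent\textbf{Step 4: the case $\iota=0$.} Take $x$ as in Step 2. As $\deg A>0$, we may assume that the coefficient $A_\infty$ is positive, so that all points of $Q=x^*(\infty)$ are marked. Then $X=X_x$ consists of the unmarked points over $0$. From $X\leq F$ and $W_x=E$ we get
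\[\deg F\geq\deg X\geq g-e .\]
A form vanishing on $x^*(0)$ vanishes on $X$, so it lies in $E$. Since $F$ does not contain $x^*(0)$, these forms make up a hyperplane in $E$. Hence again $2\leq h^0(Q)=d-g+e$, and (\ref{eqdeg}) yields
\[2g-2\geq(g-e)+(g-e+2)(e-1)=2g-2+(e-2)(g-e).\]
So all these inequalities are equalities, and $e$ is $2$ or $g$. If $e=g$, then $d=2$ and $F=0$, so $Z$ is hyperelliptic. Therefore $e=2$, $d=g$, $h^0(Q)=2$, and $F=X$ is reduced of degree $g-2>0$.

At a point of $X$ with ramification index $q$, equation (\ref{eqA}) reads $0=1+qA_0$. So $q$ is the same at all points of $X$, and $A_0=-1/q$, $A_\infty=1+1/q$. Write $x^*(0)=qX+P$. Then
\[\tfrac qk\dv\varphi=(q+1)Q-P\sim q(X+Q)\sim qK_C .\]
The inequality $\deg P=g-q(g-2)\geq0$ gives $q\leq3$. So $Z$ is of type $q$, with $R=X$.

\medskip
\noindent\textbf{Step 5: ordinary fibres.} In both cases the formula for $\dv\varphi$ shows that an ordinary fibre $x^*(t)$ is disjoint from $\Sigma$, and it is also disjoint from $F$. By (\ref{star}) for $f=x-t$, the forms vanishing on its support make up a space of dimension $e-1$. So the support has at least $g-e+1=d-1$ points. As $d\geq3$, one of them is unramified. This completes the proof of Proposition \ref{pencil}. \hfill$\square$

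\end{document}
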